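\documentstyle[prl,preprint,aps]{revtex}

\begin{document}
\draft
\title{Heating Does Not Enhance the Persistent Current of a Pinned Wigner Crystal-Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an exact inequality for the temperature dependence of the persistent current of interacting spinless electrons in a one-dimensional ring. The amplitude ${\cal A}$ of the Aharonov-Bohm oscillations obeys ${\cal A}(T)\le{\rm Tr}\rho^2\,{\cal A}(T/2)$, where $\rho$ is the thermal density matrix. This holds for any pinning potential, electron number and temperature. It covers a class of short-range repulsions, and convex interactions of any range in a crystal with bounded relative displacements. The amplitude is therefore largest at $T=0$, which excludes the sharp peak predicted at $T\sim0.5\,\hbar s/L$ ($s$ is the sound velocity, $L$ the circumference). For the continuum elastic chain we find the exact instanton at every barrier height, identify the origin of the peak, and replace it by a monotonic theta-function law.
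\end{abstract}

\narrowtext\noindent
Persistent currents have been measured in ballistic semiconductor rings \cite{Mailly} and followed as a function of temperature in metal rings \cite{Harris}. One-dimensional Wigner crystals have been imaged in carbon nanotubes \cite{Shapir}. In such a strongly correlated system a single barrier blocks transport at low energies, and heating restores it \cite{KF,GRS}. One may therefore ask whether heating can also increase the equilibrium current of a ring.

Krive, Shekhter, Girvin and Jonson concluded that it can \cite{KSGJ}. For a stiff, strongly pinned crystal they obtained an exponentially high peak at $T\sim0.5\,T_s$, where $T_s=\hbar s/L$ (we set $k_B=1$). For weaker pinning they obtained a shallow maximum. The prediction was developed in Ref.~\cite{KSSGJ}. A maximum was also argued for from a temperature-renormalized transmission coefficient \cite{Gogolin}, and reported in a simulation of a disordered Luttinger liquid \cite{Mori}. The published exact results that we know of concern the sign of the response \cite{Leggett,Waintal} or an upper limit on the current \cite{Vignale}. They do not compare different temperatures.

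In this Letter we make that comparison without approximation. For a microscopic ring with an arbitrary potential we show that doubling the temperature reduces the amplitude of the Aharonov-Bohm (AB) oscillations at least by the factor ${\rm Tr}\rho^2$, and that this factor cannot be improved. The amplitude then never exceeds its ground-state value. We afterwards return to the elastic Lagrangian of Ref.~\cite{KSGJ}. Its tunneling action turns out to increase with temperature at every barrier height, and we obtain closed formulas for the current at strong and at weak pinning.

We consider $N$ spinless electrons on a ring of $M>N$ sites enclosing a flux $\Phi$. Their ordered positions are continued periodically, $x_{i+N}=x_i+M$. With $\Phi_0=hc/e$ the Hamiltonian is
\begin{eqnarray}
H&=&-\sum_{j=1}^{M}t_j\left(e^{2\pi i\Phi/M\Phi_0}c^\dagger_{j+1}c_j+{\rm H.c.}\right)+E,\nonumber\\
E&=&\sum_{i=1}^{N}\Big[v(x_i)+\sum_{l=1}^{R}W_l(x_{i+l}-x_i)\Big].
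\label{H}
\end{eqnarray}
The hopping amplitudes $t_j>0$ and the potential $v$ are arbitrary, so any number of barriers and any disorder are allowed. Each $W_l$ is convex and may take the value $+\infty$. Configurations of infinite energy are excluded, and we assume that some configurations remain. Let $d\ge1$ be the smallest distance at which $W_1$ is finite; $d=1$ is just the Pauli principle. We require one of two conditions.

(A) {\it Short-range repulsion:} $R=1$, and $W_1(r)=0$ for $r\ge2d$.

(B) {\it Crystal:} $W_l(r)$ is finite precisely for $D_l^-\le r\le D_l^+$, where $D_1^-=d$ and, with $D_0^-=0$,
\begin{equation}
D_l^+-D_{l-1}^-<2d,\qquad 1\le l\le R .
\label{lindemann}
\end{equation}

Case (A) contains free electrons, the tight-binding ring with any nearest-neighbor repulsion, and hard rods with a repulsive tail.

Case (B) is a Lindemann condition. Let $a=M/N$. For $R=1$ it holds if every spacing differs from $a$ by less than $a/3$. This includes the elastic chain underlying Ref.~\cite{KSGJ}, with springs of any stiffness and strains limited to that range. For $R>1$ it holds if $|x_{i+1}-x_i-a|\le\epsilon_1a$ and $|x_{i+l}-x_i-la|\le\epsilon a$, with $\epsilon_1\le\epsilon$ and $\epsilon_1+\epsilon<1/2$. Within these limits one may take the unscreened Coulomb interaction, $R=N-1$ and $W_l(r)\propto1/\sin(\pi r/M)$.

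The inequalities below do not depend on $M$. They therefore survive any continuum limit in which the partition functions converge.

Expanding the partition function in the hopping gives, with $\beta=1/T$,
\begin{equation}
Z(\beta,\theta)=\sum_{n=-\infty}^{\infty}Z_n(\beta)e^{in\theta},\qquad
\theta=2\pi\frac{\Phi}{\Phi_0}+\pi(N-1).
\label{Z}
\end{equation}
Here $Z_n=Z_{-n}\ge0$ is the weight of the imaginary-time histories with winding number $n$, that is, with $x_i(\beta)=x_{i+n}(0)$. A history carries a factor $t_j\,d\tau$ for each hop and a factor $\exp(-\int E\,d\tau)$. The last term in $\theta$ is the Fermi sign of a cyclic permutation. We measure the AB oscillations by the swing of the free energy $F=-T\ln Z$,
\begin{equation}
{\cal A}(T)=T\ln\frac{Z(\beta,0)}{Z(\beta,\pi)}\ge0 .
\label{A}
\end{equation}
The current $I=-c\,\partial F/\partial\Phi$, averaged over $0<\Phi<\Phi_0/2$, equals $(-1)^N2c{\cal A}/\Phi_0$.

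Our main result is that, under either (A) or (B),
\begin{equation}
{\cal A}(T)\le{\cal P}(T)\,{\cal A}(T/2),\qquad
{\cal P}(T)={\rm Tr}\rho^2=\frac{Z(2\beta,0)}{Z(\beta,0)^2}.
\label{main}
\end{equation}
It will follow from an inequality between winding sectors,
\begin{equation}
Z_\nu(2\beta)\ge\sum_nZ_n(\beta)Z_{\nu-n}(\beta),\qquad\nu\ {\rm odd}.
\label{sector}
\end{equation}
To prove (\ref{sector}) we superpose two histories and exchange parts of them. This device is borrowed from the double-dimer model \cite{Kenyon} and from cluster swapping for random surfaces \cite{Sheffield}. Partition functions of a model and of its covers were compared by Ruozzi \cite{Ruozzi}, whose inequality for attractive models runs in the opposite direction.

Cut a history of duration $2\beta$ into a red and a blue half, and place both on the interval $[0,\beta]$. The left side of (\ref{sector}) becomes a sum over pairs of histories in which each color ends on the sites where the other began. We call these pairs {\it crossed}. The right side is a sum over {\it direct} pairs, in which each color returns to its own sites. On both sides the total displacement is $\nu M$.

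Erasing the colors leaves a closed gray history of $2N$ particles, with at most two on a site. The hopping factors and the contribution of $v$ depend only on the gray history. It is thus enough to fix that history and compare the sums over its colorings.

A doubly occupied site holds one electron of each color. A coloring therefore only assigns $\sigma=+1$ (red) or $-1$ (blue) to each {\it lone} electron, meaning one on a singly occupied site. The assignment must respect the following {\it links}:

(i) A lone electron keeps its color while it waits or moves to an empty site.

(ii) Two lone electrons that merge on a site, or that emerge from one, have opposite colors.

(iii) In a hop from a doubly to a singly occupied site, the lone electrons before and after the hop have the same color.

We call a coloring {\it balanced} if it has $N$ electrons of each color. Only balanced colorings enter (\ref{sector}).

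We first determine how the energy depends on the colors. At a given time list the gray positions as $y_r\le y_{r+1}$, with $y_{r+2N}=y_r+M$, taking the two colors on a doubly occupied site in either order. Call gap $r$ {\it short} if $y_{r+1}-y_r<d$, and {\it long} otherwise. We claim that for every balanced coloring
\begin{equation}
E_{\rm red}+E_{\rm blue}=E_*+\sum_{{\rm bonds}\ (r,r')}J_{rr'}\,\delta_{\sigma_r\sigma_{r'}},
\qquad0\le J_{rr'}\le\infty ,
\label{ising}
\end{equation}
where the sum runs over one period, and $E_*$ and the bonds depend only on the gray positions. We claim further that each bond joins two lone electrons, and that the particles between them, if any, form consecutive pairs, each spanning a short gap.

We may assume that some balanced coloring has finite energy, since otherwise the gray history does not contribute. Any $2l+1$ consecutive particles include $l+1$ of one color, and any $2l-1$ include at most $l-1$ of one color. Hence $y_{r+2l}-y_r$ lies between two $l$th-neighbor distances occurring in that coloring, and $W_l(y_{r+2l}-y_r)$ is finite. The alternating coloring thus has a finite energy, which we take as $E_*$.

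In particular $y_{r+2}-y_r\ge d$, so two short gaps are never adjacent. The ends of a short gap must have opposite colors. Each short gap of nonzero length is accordingly a bond with $J=\infty$, and from now on we assume that its ends differ in color. Write $W_l(r,r')$ for $W_l(y_{r'}-y_r)$ and define
\begin{eqnarray}
J_r^{(l)}&=&W_l(r,r+2l+1)+W_l(r+1,r+2l)\nonumber\\
&&-\,W_l(r,r+2l)-W_l(r+1,r+2l+1).
\label{J}
\end{eqnarray}
The first two distances bracket the last two and have the same sum, so $J_r^{(l)}\ge0$ by convexity. It vanishes if $y_r=y_{r+1}$ or $y_{r+2l}=y_{r+2l+1}$.

In case (A) put $w_r=\delta_{\sigma_r\sigma_{r+1}}$, which can be nonzero only on a long gap. Since $W_1$ vanishes across two long gaps, particle $r$ interacts with the next particle of its own color with the energy
\begin{equation}
w_rW_1(r,r+1)+(1-w_r-w_{r+1})W_1(r,r+2)+w_{r+1}W_1(r,r+3).
\end{equation}
The first term is absent when $w_r=0$. Summing over $r$ gives (\ref{ising}), with a bond of strength $J_r^{(1)}$ across each long gap $r+1$.

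In case (B) the gaps $u$ and $u+2l-1$ cannot both be long for any $l\le R$. Indeed, by (\ref{lindemann}) their total length is
\begin{equation}
(y_{u+2l}-y_u)-(y_{u+2l-1}-y_{u+1})\le D_l^+-D_{l-1}^-<2d .
\end{equation}
Call $(r,l)$ {\it active} if at least one of the gaps $r+1,r+3,\dots,r+2l-1$ is long. Then the gaps $r,r+2,\dots,r+2l$ are all short, and the particles $r,\dots,r+2l+1$ form $l+1$ red-blue pairs. The $l$th neighbors of the same color of $r$ and $r+1$ are thus $r+2l$ and $r+2l+1$, in some order. The order differs from that in the alternating coloring exactly when $\sigma_{r+1}=\sigma_{r+2l}$, and the extra energy is then $J_r^{(l)}$. This is a bond between $r+1$ and $r+2l$, with $l-1$ short pairs in between.

The labels $(r-1,l)$ and $(r,l)$ are never both active, so no term is counted twice. If neither is active, all gaps from $y_r$ to $y_{r+2l}$ are short and the colors alternate there. The interaction of $r$ with its $l$th neighbor is then the same as in $E_*$. This accounts for all terms.

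In both cases a bond that would end on a doubly occupied site has $J=0$ and can be dropped. The claim is established.

Next we apply the Fortuin-Kasteleyn expansion \cite{FK}. During a time $\Delta\tau$ between hops each bond contributes the factor
\begin{equation}
e^{-J\Delta\tau\,\delta_{\sigma\sigma'}}=e^{-J\Delta\tau}+\left(1-e^{-J\Delta\tau}\right)\delta_{\sigma,-\sigma'} .
\end{equation}
Multiply out these factors. Every resulting term has a nonnegative coefficient independent of the colors, and it turns some bonds into additional links that demand opposite colors. All bonds on short gaps become links. It remains to show that, for a fixed set of links, there are at least as many crossed as direct balanced colorings.

Repeat the gray history and its links periodically over $-\infty<\tau<\infty$. The links join the lone electrons into clusters. Direct colorings are invariant under a time shift by $\beta$, and crossed colorings change sign under it.

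Given a balanced coloring, define an integer height $q$ between neighboring sites. Along the ring, $q$ rises by one across a red electron and falls by one across a blue one. In time, $q$ falls by one where a red electron hops to the right or a blue one to the left, and rises by one for the reverse hops. Balance makes $q$ single-valued on the ring. Let the {\it level} of a lone electron be the mean of $q$ on its two sides.

Every link joins electrons of the same level. For (i)--(iii) this is immediate from the definition. For a bond it holds because the two ends have opposite colors and the pairs between them are neutral. The level is therefore constant on each cluster.

Now suppose that a direct balanced coloring exists; otherwise there is nothing to prove. Its red and blue winding numbers satisfy $n+n'=\nu$. As $\nu$ is odd, $n\neq n'$. A time shift by $\beta$ changes every level by $n'-n$, so no cluster contains two periodic copies of the same lone electron. Since one period contains finitely many hops, every cluster is bounded in time.

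All colorings that respect the links are obtained from the given one by reversing the colors on some clusters. The excess of red over blue within a cluster is conserved by every hop, and it is zero before the cluster appears. Hence all these colorings are balanced.

Let the clusters fall into $C$ classes under the time shift. Choose one cluster from each class and color it in either of its two ways. The choice extends uniquely to a periodic coloring, and uniquely to an antiperiodic one. There are thus exactly $2^C$ direct and $2^C$ crossed colorings, which proves (\ref{sector}).

Summing (\ref{sector}) over odd $\nu$ gives
\begin{equation}
Z(2\beta,0)-Z(2\beta,\pi)\ge Z(\beta,0)^2-Z(\beta,\pi)^2 .
\label{summed}
\end{equation}
With $G(u)=1-e^{-u}$ this reads
$G[2\beta{\cal A}(T)]\le{\cal P}\,G[2\beta{\cal A}(T/2)]$.
The function $G$ is concave, $G(0)=0$, and ${\cal P}\le1$, so ${\cal P}G(u)\le G({\cal P}u)$. As $G$ is increasing, (\ref{main}) follows.

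Let $p(T)=e^{-\beta E_0}/Z(\beta,0)$ be the population of a ground state at $\theta=0$. Then ${\cal P}(T)=p(T)^2/p(T/2)$, and $p$ does not increase with $T$. Iterating (\ref{main}) yields
\begin{equation}
{\cal A}(T)\le{\cal A}(0)\;p(T)^2\prod_{j=1}^{\infty}p(T/2^j).
\label{ground}
\end{equation}
Unless it vanishes identically, the amplitude at any $T>0$ is strictly below its value at $T=0$.

In the regime where the peak was predicted, the bound also controls the current at each flux. To see this, note that the clusters are bounded for any direct coloring with $n\ne n'$, whatever the parity of $\nu$. Construct the height from a single cluster, ignoring all others. Its level is still constant, so this height takes only two adjacent values. The cluster therefore contributes $0$ or $\pm1$ to $n-n'$.

If $g$ classes contribute $\pm1$, the number of direct colorings with a given $n-n'$ is $2^{C-g}$ times the binomial coefficient ${g\choose(g+n-n')/2}$. This number does not decrease when $n-n'\ge2$ is lowered by two. Hence $Z_{n+1}Z_0\le Z_nZ_1$ for $n\ge1$. Here $z=Z_1/Z_0\le1$, because $Z(\beta,\theta)>0$. So $Z_n$ decreases with $|n|$, and $Z_n\le z^{|n|}Z_0$.

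The ratio of the odd to the even part of $\sum_nZ_n$ is $\eta=\tanh({\cal A}/2T)$. The even part exceeds the odd part by at most $Z_0$, which gives $2z\le\eta/(1-\eta)$. For ${\cal A}\ll T$ we can therefore expand (\ref{Z}) in $z$ and obtain
\begin{equation}
I=(-1)^N\frac{\pi c}{\Phi_0}\,{\cal A}(T)\sin\left(2\pi\frac{\Phi}{\Phi_0}\right)\left[1+O({\cal A}/T)\right],
\label{sine}
\end{equation}
with a universal constant in the error term. For a strongly pinned crystal at $T\sim T_s$ this error is negligible, since ${\cal A}(T)\le{\cal A}(0)\ll T_s$.

The factor ${\cal P}$ in (\ref{main}) is optimal. For one electron on two sites, $Z(\beta,\theta)^2-Z(2\beta,\theta)=2\det e^{-\beta H}$ is independent of flux, so (\ref{summed}) is an equality. When one of the two hopping amplitudes tends to zero, the ratio of the two sides of (\ref{main}) tends to one at every temperature.

The bound can also be accurate for a long ring. A Luttinger liquid at $T\gg T_s$ has $-\ln p\simeq\pi T/6T_s$, and (\ref{ground}) then forces a decay at least as fast as $\exp(-\pi T/2T_s)$. For free electrons in an ideal ring this is the actual rate \cite{KSGJ}.

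Some condition on the interaction is unavoidable. Take $N=2$, $M\ge7$, $t_j=t$, $v=0$, $R=1$, and the nonconvex interaction $W_1(1)=-5t$, $W_1(2)=\infty$, $W_1(r\ge3)=0$. The ground states are immobile bound pairs, so ${\cal A}(0)=0$. The unbound states lie at or above $-4t$ and can wind around the ring, so ${\cal A}(T)>0$ for $T>0$.

We now turn to the continuum elastic chain \cite{GRS,KSGJ}, to see how the peak arose. Let $\varphi$ be the displacement in units of $a/2\pi$, with $a$ now a physical length, and place a barrier of strength $V_0$ at $x=\pm L/2$. Measuring imaginary time as a length, with period $b=\hbar s/T$, the action in units of $\hbar$ is
\begin{equation}
S=\frac{1}{8\pi\alpha}\int_0^b d\tau\left\{\int_{-L/2}^{L/2}dx\,(\varphi_\tau^2+\varphi_x^2)+4\kappa\left[1+\cos\varphi(\tau,L/2)\right]\right\}.
\label{S}
\end{equation}
Here $\alpha=\pi\hbar/msa$, $m$ is the electron mass, and $\kappa=2\pi\alpha V_0/\hbar s$. For a stiff crystal, $\alpha\ll1$, the ratio $Z_1/Z_0$ is given to exponential accuracy by $e^{-S(b)}$, where $S(b)$ is the least action with $\varphi(\tau+b,x)=\varphi(\tau,x)+2\pi$. The minimizing field is harmonic away from the barrier and obeys
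\begin{equation}
\varphi_x(\tau,L/2)-\varphi_x(\tau,-L/2)=2\kappa\sin\varphi(\tau,L/2).
\label{jump}
\end{equation}

This problem has an exact solution in Jacobi functions \cite{BF}. Let $K$ and $K'$ be the complete elliptic integrals of modulus $k$ and $k'=\sqrt{1-k^2}$, and put $\lambda=2K/b$. The field $\varphi=2\,{\rm Re}\,{\rm am}[\lambda(\tau+ix),k]$ is harmonic for $\lambda|x|<K'$, is even in $x$, and has winding number one. By the addition theorem it separates,
\begin{equation}
\tan(\varphi/2)={\rm sc}(\lambda\tau,k)\,{\rm dc}(\lambda x,k').
\label{inst}
\end{equation}
Thus $\varphi_x=\sin\varphi\;\partial_x\ln{\rm dc}(\lambda x,k')$, and (\ref{jump}) reduces to
\begin{equation}
\kappa=\lambda k^2\,\frac{{\rm sn}(\lambda L/2,k')}{{\rm cn}(\lambda L/2,k')\,{\rm dn}(\lambda L/2,k')} .
\end{equation}
As $k$ grows from zero to the value where $\lambda L/2=K'$, the right side goes continuously from $0$ to $\infty$. A solution therefore exists for every barrier height and temperature.

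Up to a time shift there is no other solution with winding number one. Since (\ref{inst}) increases with $\tau$, it can be shifted until it touches a competitor from above. The difference is nonnegative and harmonic. If the contact is away from the barrier, the difference vanishes by the maximum principle. If the contact is at the barrier, (\ref{jump}) shows that the slope of the difference has no jump there, and it vanishes by Hopf's lemma. So (\ref{inst}) is the minimizer.

At $\tau=b/2$ the solution equals $\pi$ for all $x$: the crystal is undeformed and sits at a minimum of the potential. A waiting period of any length can be inserted at this instant at no cost in action. The resulting field is not a solution, so $S(b)$ strictly decreases with $b$. Explicitly, the Hamilton-Jacobi relation evaluated at the same instant gives
\begin{equation}
\frac{dS}{db}=-\frac{\lambda^2k'^2}{2\pi\alpha}\int_{-L/2}^{L/2}{\rm cd}^2(\lambda x,k')\,dx<0 .
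\end{equation}
Heating raises the tunneling action at every pinning strength.

At strong pinning, $\alpha V_0\gg T_s,T$, the prefactor can be included. We use the standard weak-link description \cite{KF}, to first order in the tunneling amplitude. The chain is clamped at the barrier and has modes of energy $\pi jT_s$, $j\ge1$, each with effective mass $maL/8\pi^2$. A tunneling event shifts the clamped value by $2\pi$, which displaces each odd mode by $8/j$. The amplitude ${\cal A}$ is proportional to the thermal average of this displacement operator, that is, to the Debye-Waller factor
\begin{equation}
\exp\left[-\frac{2}{\alpha}\sum_{j\ {\rm odd}}\frac{1}{j}\coth\frac{\pi jT_s}{2T}\right].
\end{equation}
The cutoff at $j\sim\kappa L$ drops out of the ratio to $T=0$. Expanding $\coth-1$ in exponentials and summing over $j$ gives
\begin{equation}
\frac{{\cal A}(T)}{{\cal A}(0)}=\prod_{n=1}^{\infty}\left(\tanh\frac{\pi nT_s}{2T}\right)^{2/\alpha}
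=\vartheta_4\!\left(0,e^{-\pi T_s/T}\right)^{2/\alpha}.
\label{theta}
\end{equation}
Such theta functions are familiar from the correlators of a finite open Luttinger liquid \cite{MEJ}. Every factor in (\ref{theta}) decreases with $T$. For $T\gg T_s$ the ratio becomes $(4T/T_s)^{1/\alpha}e^{-\pi T/2\alpha T_s}$. The power law of thermally assisted tunneling is present, but it sets in only where the exponential already dominates.

The trajectory used in Ref.~\cite{KSGJ} is the instanton of an infinite chain. On a ring it has a cusp opposite the barrier, so it is only a trial function. For a sharp step at the barrier, its $n$th harmonic in time contributes $(1-e^{-2\pi nT/T_s})/\alpha n$ to the action. The true contribution on the ring is $\tanh(\pi nT/T_s)/\alpha n$. The summed excess vanishes for $T\gg T_s$, but for $T\to0$ it tends to
\begin{equation}
\frac1\alpha\int_0^\infty\frac{du}{u}\,e^{-u}\tanh\frac u2=\frac1\alpha\ln\frac\pi2 .
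\end{equation}
The zero-temperature current was thus underestimated by a factor $(2/\pi)^{1/\alpha}$, and the peak reflects the disappearance of this error on heating. At $T=T_s/2$ the exponent of the normalized current is $+0.40/\alpha$ in Ref.~\cite{KSGJ}, whereas (\ref{theta}) gives $-0.0075/\alpha$. As for the simulation \cite{Mori}, we note that its action contained an auxiliary mass term that breaks the symmetry $\varphi\to\varphi+2\pi$.

At weak pinning the crystal moves rigidly, as a single particle in a periodic potential. Here we can prove monotonicity at each flux, for any bounded potential. For $0<\theta<\pi$ the levels $E_j(\theta)$ are the simple roots of $\Delta(E)=2\cos\theta$, where the Hill discriminant $\Delta$ is an entire function of order $1/2$ \cite{MW}. Differentiating with respect to $\theta$ gives $E_j'=-2\sin\theta/\Delta'(E_j)$. Writing $\Delta-2\cos\theta$ as a product over its roots, with $\gamma_j=E_j-E_0$, we find
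\begin{equation}
\frac{E_j'}{E_0'}=-\prod_{i\ge1,\ i\ne j}\frac{\gamma_i}{\gamma_i-\gamma_j},\qquad j\ge1 .
\label{coef}
\end{equation}
These are the coefficients of $e^{-\beta\gamma_j}$ in the distribution function of $\sum_{j\ge1}\xi_j$, where the $\xi_j$ are independent exponential random variables with rates $\gamma_j$. For finitely many variables this is a partial-fraction expansion. The infinite case follows by dominated convergence, because the truncated coefficients are smaller in modulus than (\ref{coef}), $\gamma_j$ grows as $j^2$, and $E_j'=O(j)$. Consequently
\begin{equation}
\frac{I(\Phi,T)}{I(\Phi,0)}=\frac{{\rm Prob}\left(\sum_{j\ge1}\xi_j<\beta\right)}{\sum_{j\ge0}e^{-\beta\gamma_j}} .
\label{rigid}
\end{equation}
The numerator decreases and the denominator increases with $T$. The shallow maximum expected at weak pinning is therefore absent as well.

A ring with a gate-controlled barrier can still be used to characterize the crystal, as proposed in Ref.~\cite{KSGJ}, but the signature is different. By (\ref{theta}), the normalized current at strong pinning is independent of the barrier height and begins to fall as $1-(4/\alpha)e^{-\pi T_s/T}$. An Arrhenius plot of the deficit gives the sound velocity from its slope and the stiffness from its intercept.

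To conclude, in the rings defined by (A) or (B) the AB amplitude obeys the optimal bound (\ref{main}) and is largest at zero temperature, for any pinning potential. Two questions remain open. The bound compares $T$ with $T/2$ and with zero, and we have obtained monotonicity at all intermediate temperatures only for the tunneling action and in the limits (\ref{theta}) and (\ref{rigid}). Also, for long-range forces our proof needs the restriction (\ref{lindemann}) on relative displacements.

\end{document}
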